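\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\def\ex{{\rm ex}}
\def\ord{{\rm ord}}
\def\E{\mathbb{E}}

\title{Sharp bounds for partitioning ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete proved that for $\alpha>k-1$, an ordered $r$-graph with $n$ vertices and $dn^\alpha$ edges has, for some $m$, an interval $k$-partite subgraph with parts of size at most $m$ and at least $c\,dm^\alpha$ edges. For $\alpha=k-1$ their bound loses a factor $\log n$.

We show that for $k-1<\alpha\le k$ and large $n$, the best $c$ is $(\alpha-k+1)\,k!\,k^{2(\alpha-k)}$ up to an absolute factor, whatever the value of $r$. For all larger $\alpha$ we determine it up to a factor polynomial in $\alpha-k+2$. For $\alpha=k-1$ we show that the loss is the logarithm of the inverse edge density, and we find the exact leading constant for subgraphs with $k$ parts. We also prove their conjecture on forbidden ordered intersections.
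\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $S(q,\ell)$ be the number of surjections from $[q]$ onto $[\ell]$. The letter $C$ stands for an absolute constant, which may change from line to line. Constants in $O(\cdot)$ may depend on the uniformity $r$.

An {\em ordered $r$-graph} $H$ is a family of $r$-subsets of $[n]$, with $[n]$ in its natural order, and $e(H)$ is its number of edges. Without the order, one has the following classical fact.

\medskip
{\bf Proposition A.} (Erd\H os and Kleitman~\cite{EK}) {\em The edges of any $r$-graph include an $r$-partite family forming a fraction at least $r!/r^r$ of them.}
\medskip

In the ordered setting the parts are required to be intervals.

\begin{definition}
An $(\ell,m)$-{\em box} $Q$ is a sequence of intervals $I_1<\dots<I_\ell$ of $[n]$, its {\em parts}, each with at most $m$ vertices. It {\em captures} a set that lies in the union of the parts and meets all of them. The edges of $H$ captured by $Q$ form $H[Q]$. If $\ell\ge k$, the subgraphs of $H[Q]$ are {\em interval $k$-partite with parts of size at most $m$}.
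\end{definition}

Pach and Tardos~\cite{PT} found dense interval bipartite subgraphs in ordered graphs by repeated halving. Their argument was extended to hypergraphs in~\cite{FJKMV}.

\medskip
{\bf Theorem B.} (F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV}) {\em Suppose $2\le k\le r$, and $H$ is an ordered $r$-graph with $n$ vertices and $dn^\alpha$ edges. If $k-1<\alpha\le r$, then for some $m\in[n]$ there is an interval $k$-partite $H'\subseteq H$ with parts of size at most $m$ and
\begin{equation}\label{old}
e(H')\ge \frac{(k-1)!\,(1-2^{k-1-\alpha})}{\sum_{j=k}^r\binom{2k-2}{j}}\,dm^\alpha .
\end{equation}
If $\alpha=k-1$, there is such an $H'$ with $\Omega(dm^{k-1}/\log n)$ edges.}
\medskip

The best constant in~\eqref{old} was not determined in~\cite{FJKMV}. The closest later work is that of Anastos, Jin, Kwan and Sudakov~\cite[Theorem 8.2]{AJKS}. They refined the case $\alpha=r-1$ to control the dependence on $r$ in a problem on ordered matchings, and our first theorem overlaps with their work in that case.

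Let $c(\alpha,k,r)$ be the supremum of the constants that can replace the fraction in~\eqref{old} for all sufficiently large $n$.

\begin{thm}\label{main}
Let $2\le k\le r$ and $k-1<\alpha\le r$. Put $q=\lceil\alpha\rceil$, $\delta=q-k+1$ and
\[
\Phi=\min\{1,\alpha-k+1\}\;q^{2(\alpha-q)}\max_{k\le\ell\le q}S(q,\ell).
\]
Then
\[
\frac{\Phi}{C\delta^4}\le c(\alpha,k,r)\le C\delta^2\,\Phi .
\]
In particular, if $k-1<\alpha\le k$, then $c(\alpha,k,r)$ is within an absolute factor of $(\alpha-k+1)\,k!\,k^{2(\alpha-k)}$. In this range the subgraph can be taken to have exactly $k$ parts.
\end{thm}

At the critical exponent we obtain an asymptotically exact result.

\begin{thm}\label{critical}
Fix $2\le k\le r$. Let $\lambda=2\ln2$ if $k\in\{2,r\}$, and $\lambda=1$ otherwise. Let $n\to\infty$ and $1\le d=o(n^{r-k+1})$, and put
\[
\Lambda=\ln n-\frac{\ln d}{r-k+1}.
\]
Every ordered $r$-graph $H$ with $n$ vertices and $dn^{k-1}$ edges has, for some $m\in[n]$, a $(k,m)$-box $Q$ with
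\[
e(H[Q])\ge(\lambda-o(1))\,(k-2)!\,\frac{dm^{k-1}}{\Lambda}.
\]
For every such $d$ with $d\ge\ln^3n$, the constant $\lambda$ is best possible. Unless $k=3<r$, it remains best possible when boxes with more than $k$ parts are allowed.
\end{thm}

{\bf Remarks.}
\begin{itemize}
\item The range $k-1\le\alpha\le k$ contains all the applications in~\cite{FJKMV}. There our constants exceed those of~\cite{FJKMV} by a factor $4^k/k^{O(1)}$. For $\alpha=k$, Theorem~\ref{main} gives a subgraph on $v\le km$ vertices with at least $C^{-1}(k!/k^k)\,dv^k$ edges. So the constant of Proposition~A survives the ordering, up to an absolute factor, for every $r\ge k$.

\item We have $(r-k+1)\Lambda=\ln(n^r/e(H))$. For example, if $e(H)=n^r/\log n$, the loss is $\log\log n$ rather than $\log n$.

\item Our parts are intervals of the host, as in the proof of Theorem~B. One could also allow {\em loose} boxes, whose parts $A_1<\dots<A_\ell$ are arbitrary sets of size at most $m$. Our lower bounds then hold a fortiori. Theorem~\ref{main} remains valid for integer $\alpha$, and the order of magnitude in Theorem~\ref{critical} remains best possible. Our other upper bounds use that the parts are intervals.

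\item We do not know whether $c(\alpha,k,r)$ can be determined up to an absolute factor when $\delta$ is unbounded. Theorem~\ref{main} leaves a gap of $C\delta^6$.
\end{itemize}

\subsection{Forbidden ordered intersections}

Let $\ord(I^r(\ell))$ be the family of interval $r$-partite $r$-graphs that consist of two edges with exactly $\ell$ common vertices. Let $\ex_\to(n,\ord(I^r(\ell)))$ be the largest size of an ordered $r$-graph on $[n]$ containing no member of this family. Its order of magnitude was found for odd $\ell$ in~\cite[Theorem 1.8]{FJKMV}. For even $\ell$, the critical case of Theorem~B left a factor $\log n$, which was conjectured there to be unnecessary. By Theorem~\ref{critical}, the logarithm cannot be removed from Theorem~B itself. We prove the conjecture directly.

\begin{thm}\label{inter}
Let $1\le\ell\le r-1$ and $\alpha=\max\{\ell,\,r-\lceil(\ell+1)/2\rceil\}$. Then
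\[
\ex_\to(n,\ord(I^r(\ell)))=\Theta(n^\alpha).
\]
\end{thm}

Section~\ref{sec:con} contains the constructions showing sharpness. The lower bounds in Theorems~\ref{main} and~\ref{critical} are proved in Section~\ref{sec:proof}, and Theorem~\ref{inter} in Section~\ref{sec:inter}.

\section{Constructions}\label{sec:con}

We first build measures on finite sets of reals, and then sample from them. A set is identified with its increasing vector, and densities are taken with respect to Lebesgue measure. The {\em gaps} of a set are the open intervals between consecutive elements, or their lengths.

In a real box, the size of a part is its Lebesgue measure. We write $\mu[Q]$ for the measure of the sets captured by $Q$, and $\|\mu\|$ for the total mass. Only boxes with at most $r$ parts matter. Assigning points to parts shows that, for a box with $\ell$ parts of size at most $m$, loose or not,
\begin{equation}\label{vol}
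\text{the captured $q$-sets have volume at most } S(q,\ell)\,m^q/q!.
\end{equation}
For a loose box $Q$ in $[n]$, let $Q^*$ be the real box obtained by replacing each vertex $x$ by $(x-1,x]$.

\begin{lem}\label{sample}
Let $\mu$ be a measure on $r$-subsets of $(0,n]$ with density at most $1$, supported on sets with all gaps at least $1$. Suppose $\|\mu\|\to\infty$ and $D/\ln n\to\infty$. Then some $H$ on $[n]$ has $(1+o(1))\|\mu\|$ edges and satisfies
\[
e(H[Q])\le(1+o(1))\max\{\mu[Q^*],Dm\}
\]
for all $m$ and all loose boxes $Q$ with parts of size at most $m$.
\end{lem}

\begin{proof}
Rounding all points up turns $\mu$ into weights in $[0,1]$ on the $r$-subsets of $[n]$. Choose edges independently with these probabilities. By Chernoff's bound, the inequality with factor $1+\varepsilon$ fails for a given $Q$ with probability at most $e^{-\varepsilon^2Dm/3}$. There are $n^{O(m)}$ loose boxes for each $m$, so a union bound applies. The same bound gives the concentration of $e(H)$.
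\end{proof}

To {\em pad $x$ at scale $T$} is to enlarge a set to $r$ points, the $a$th new point being chosen independently and uniformly from $x+\frac{T}{2r}[2a-1,2a]$. The new points lie in $(x,x+T)$.

\begin{lem}\label{pad}
Let $k-1<\alpha<r$, $\alpha\le q\le r$ and $\eta>0$. Let $\nu\ne0$ be a measure with bounded density on the $q$-subsets of $(0,1-\eta]$ whose gaps are at least $\eta$. Suppose $\nu[Q]\le A\|\nu\|m^\alpha$ for every box with at least $k$ parts, all of size at most $m\le1$. Then $c(\alpha,k,r)\le A$. The same implication holds for loose boxes.
\end{lem}

\begin{proof}
If $q=r$, put $\mu=\nu$. Otherwise obtain $\mu$ by padding the last point $x$ at scale $T=2^{-i}\eta$, with $i$ uniform in $[J]$. Let $B$ bound the density of $\nu$. Captured sets in which $x$ and the new points lie in a single part contribute at most $\nu[Q]$ to $\mu[Q]$.

Consider the other captured sets, for a given $T$. If $T\le m$, then $x$ is within $T$ of the supremum of a part, so they have mass $O(Bm^{q-1}T)$. If $T>m$, the first new point falls in a part with probability $O(m/T)$, so they have mass $O(Bm^{q+1}/T)$. Averaging over $i$ gives $O(Bm^q/J)$. As $m^q\le m^\alpha$, for any $A'>A$ we can fix $J$ so that $\mu[Q]\le A'\|\mu\|m^\alpha$.

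Now dilate by $n$ and multiply the mass by $\varepsilon n^r$, where $\varepsilon>0$ is fixed and makes the density at most $1$. Apply Lemma~\ref{sample} with $D=A'\varepsilon\|\mu\|n^{r-\alpha}$. It gives $H$ with $e(H[Q])\le(A'+o(1))e(H)(m/n)^\alpha$ for all relevant boxes.
\end{proof}

The first two constructions prove the upper bound in Theorem~\ref{main}.

\medskip
{\bf Construction 1:} {\em If $\alpha=q$ is an integer, then $c(\alpha,k,r)\le\max_{\ell\ge k}S(q,\ell)=\Phi$, even for loose boxes.}

\smallskip
If $q=r$, take the complete $r$-graph. If $q<r$, apply Lemma~\ref{pad} to Lebesgue measure on the $q$-sets allowed there, and let $\eta\to0$. In both cases the bound follows from~\eqref{vol}.

\medskip
{\bf Construction 2:} {\em If $\alpha$ is not an integer, then $c(\alpha,k,r)\le C\delta^2\Phi$.}

\smallskip
Put $\theta=\alpha-q+1$ and $\tau=1/(10q^2)$. Call a set $y=\{y_1<\dots<y_{q-1}\}\subset(0,1-\tau]$ {\em spread} if its $j$th smallest gap is at least $j\tau$ for every $j$. For uniformly random points, any $j$ specified gaps have joint density at most $(q/(1-\tau))^j$. So $y$ fails to be spread with probability at most
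\[
\sum_{j\ge1}\binom qj\Bigl(\frac{qj\tau}{1-\tau}\Bigr)^j\le\sum_{j\ge1}0.28^j<0.4 .
\]
Since $(1-\tau)^{q-1}\ge0.95$, the spread sets have volume at least $1/(2(q-1)!)$.

Define $\nu$ by taking a spread set $y$ with Lebesgue measure, any $i\in[q-1]$, and $t\in[\eta,\tau/2]$ with measure $t^{\theta-1}dt$, and adding the point $y_i+t$. Call $y_i$ and $y_i+t$ {\em twins}. For small $\eta$,
\[
\|\nu\|\ge\frac{\tau^\theta}{8\theta\,(q-2)!}.
\]

Let $Q$ have parts $I_1<\dots<I_\ell$ of length at most $m$, where $k\le\ell\le q$. If the twins of a captured set share a part, then $Q$ captures $y$ and $t\le m$. By~\eqref{vol}, these sets have mass at most $S(q-1,\ell)m^\alpha/(\theta(q-2)!)$.

Otherwise the twins lie in $I_j$ and $I_{j+1}$ for some $j$. Suppose $a\ge1$ indices $j$ arise in this way. For each of them, $I_j$ and $I_{j+1}$ are within $\tau/2$ of each other. In any one captured set, at least $a-1$ of these indices therefore give distinct gaps of $y$ of length at most $2m+\tau$. As $y$ is spread, $a\le2+2m/\tau$.

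Fix such a $j$, and let $\rho(t)$ be the measure of the $x\in I_j$ with $x+t\in I_{j+1}$. Then $\rho(t)\le t$ and $\int\rho\le m^2$, so
\[
\int_0^\tau\rho(t)t^{\theta-1}dt\le2\min\{m,\tau\}^{1+\theta}.
\]
Summed over the $a$ indices, this is at most $8m^{1+\theta}$. The other $q-2$ points meet every part except possibly $I_j$ and $I_{j+1}$. Their assignments to parts correspond to the surjections $[q]\to[\ell]$ with last two values $j,j+1$. By symmetry there are at most $S(q,\ell)/(\ell(\ell-1))$ of these. So the other points have volume at most $S(q,\ell)m^{q-2}/(\ell(\ell-1)(q-2)!)$. Altogether,
\begin{equation}\label{ratio}
\frac{\nu[Q]}{\|\nu\|}\le Cq^{2(\alpha-q)}\Bigl(q^2S(q-1,\ell)+\frac{\theta q^2}{\ell^2}S(q,\ell)\Bigr)m^\alpha .
\end{equation}

If $q=k$, then $S(q-1,\ell)=0$ and $\theta=\alpha-k+1$. In general $q/\ell\le\delta$. Also, counting surjections with a marked element in a fibre of size at least two gives $q\ell\,S(q-1,\ell)\le2(q-\ell)S(q,\ell)$. Hence~\eqref{ratio} is at most $C\delta^2\Phi m^\alpha$, and Lemma~\ref{pad} applies.

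\medskip
The last construction proves the sharpness in Theorem~\ref{critical}. It spreads the small gaps evenly over all scales, an idea taken from Construction~1 of~\cite{FJKMV}.

\medskip
{\bf Construction 3:} {\em For $\ln^3n\le d=o(n^{r-k+1})$, there is $H$ with $dn^{k-1}$ edges in which every $(\ell,m)$-box with $\ell\ge k$ captures at most $(\lambda+o(1))(k-2)!\,dm^{k-1}/\Lambda$ edges. If $k=3<r$, we assert this only for $\ell=k$.}

\smallskip
Fix a large $K$ and put $t_0=d^{1/(r-k+1)}$, so that $\Lambda=\ln(n/t_0)\to\infty$. Take $t\in[t_0,n/K^5]$ with measure $dt/t$. Take $y_1<\dots<y_{k-1}$ in $(0,n-K^3t]$, with gaps at least $K^3t$, with Lebesgue measure.
\begin{itemize}
\item If $k\in\{2,r\}$, take any $j\in[k-1]$ and add the point $y_j+t$. Put $\kappa=1$.
\item Otherwise take any ordered pair $(i,j)$ of distinct indices, with weight $1/2$. Add $y_j+t$ and $y_i+t'$, where $t'$ is uniform in $[t,(1+1/K)t]$. Put $\kappa=(k-2)/2$.
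\end{itemize}
Finally pad $y_j$ at scale $t/K^3$. The resulting measure $\mu$ satisfies, for large $n$,
\[
\|\mu\|=(1+O(1/K))\,\kappa\Lambda n^{k-1}/(k-2)!.
\]
The points in $[y_a,y_a+2t]$ form the $a$th {\em cluster}. The clusters that received new points are {\em wide}. We claim that for the boxes in question
\begin{equation}\label{boxthree}
\mu[Q]\le(\lambda+O(1/K))\,\kappa m^{k-1}.
\end{equation}

In a captured set, some cluster meets two parts, so some $y_a$ is within $2t$ of the supremum of a part. Thus the range $t\le m/K$ contributes $O(m^{k-1}/K)$. Since $y_j+t$ lies in a part, the range $t\ge Km$ also contributes $O(m^{k-1}/K)$. In the remaining range, the sets in which $y_j$ and its padding do not share a part contribute $O(m^{k-1}/K^2)$. Discard all of these.

Now clusters have diameter less than $2Km$ and are more than $(K^2-1)m$ apart. So no part meets two clusters, and two consecutive parts meet the same cluster exactly when their distance is less than $2Km$. Hence $Q$ determines the parts occupied by each cluster. A cluster occupies one part or, if it is wide, possibly two.

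If $k\in\{2,r\}$, then $\ell=k$ and $j$ is determined. The mass is at most
\[
m^{k-2}\int_0^m\!\!\int_0^m\frac{dx\,dx'}{x+x'}=2\ln2\cdot m^{k-1}.
\]
Otherwise, suppose first that $\ell=k$. The cluster occupying two parts is determined, and its possible positions have measure at most $(1+1/K)t$. There are $k-2$ choices for the other wide cluster, whose positions have measure at most $\max\{m-t,0\}$. The mass is at most
\[
(k-2)m^{k-3}\int_0^m(1+1/K)\,t\,(m-t)\frac{dt}t=(1+1/K)\kappa m^{k-1}.
\]
If $\ell=k+1$, both wide clusters are determined. Define $\rho$ as in Construction~2 for the two parts of cluster $j$. The mass is at most $(1+1/K)m^{k-3}\int\rho\le(1+1/K)m^{k-1}$, and $\kappa\ge1$ when $k\ge4$. This proves~\eqref{boxthree}.

The density of $\mu$ is $O_K(t_0^{-(r-k+1)})=O_K(1/d)$, and all gaps are at least $t_0/(2rK^3)\ge1$. Multiply $\mu$ by a factor of order $d/\Lambda$ so that its mass becomes $(1+1/K)dn^{k-1}$. The density is then at most $1$. Apply Lemma~\ref{sample} with $D=d/\Lambda\ge\ln^2n$, delete surplus edges, and let $K\to\infty$ slowly.

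The first two estimates in the proof of~\eqref{boxthree}, applied to the ranges $t\le m$ and $t\ge m$, also hold for loose boxes. So loose boxes capture $O(dm^{k-1}/\Lambda)$ edges.

\section{Proofs of Theorems~\ref{main} and~\ref{critical}}\label{sec:proof}

Halving all intervals at once can make the number of intervals met by an edge jump far past $k$, and this causes the exponential loss in~\eqref{old}. We instead pass from one random grid to another of the same mesh, moving one point at a time.

For an $r$-set $e\subseteq[n]$ with gaps $g_1,\dots,g_{r-1}$ and a real $m>0$, put
\[
F_e(m)=1+\sum_i\min\{1,g_i/m\}.
\]
Cut the line into {\em cells} along a uniformly random translate of $m\mathbb Z$, and let $X$ be the number of cells that meet $e$. Then $\E X=F_e(m)$. Almost surely no cut point is an integer, and we assume this throughout.

\begin{lem}\label{grid}
Suppose $F_e(x)=k-1/4$. Call a gap of $e$ {\em long} if its length is at least $2x$, and {\em short} otherwise. Let $k-1-s$ be the number of long gaps. Then $s\ge1$. On $W=[x,(1+\frac1{2s})x]$ we have $F_e(m)\ge k-3/4$, and
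\[
\int_W\Pr(X<k)\Pr(X\ge k)\,\frac{dm}m\ge\frac1{Cs^3}.
\]
\end{lem}

\begin{proof}
The short gaps contribute $s-1/4$ to $F_e(x)$, so $s\ge1$. For $m\in W$ every long gap contains a cut point. Thus $X=k-s+Y$, where $Y$ counts the short gaps that contain a cut point, and
\[
s-\frac34\le\frac{s-1/4}{1+1/(2s)}\le\E Y\le s-\frac14 .
\]
In particular $F_e(m)\ge k-3/4$.

Let $B$ be the union of the short gaps, so that $|B|\le2sx$. Let $Z\ge Y$ be the number of cut points in $B$, and put $f(m)=\E Z^2\ge s/4$. Markov's inequality gives $\Pr(Y<s)\ge1/(4s)\ge1/(16f(m))$. Since $\E\max\{Y-s+1,0\}\ge1/4$, Cauchy--Schwarz gives $\Pr(Y\ge s)\ge1/(16f(m))$. One of the two probabilities is at least $1/2$, so
\begin{equation}\label{pq}
\Pr(X<k)\Pr(X\ge k)\ge\frac1{32f(m)}.
\end{equation}

For a single $m$ the second moment can be large, so we average over $W$. With $\varphi(z)=|B\cap(B+z)|$ we have
\[
f(m)=\frac1m\sum_{j\in\mathbb Z}\varphi(jm),\qquad\varphi\le|B|,\qquad\int_{\mathbb R}\varphi=|B|^2 .
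\]
The terms with $|j|\le2s$ contribute at most $(4s+1)|B|/x\le10s^2$ to $f(m)$. A number $z$ lies in $jW$ for at most $|z|/(sx)$ integers $j$ with $|j|>2s$. Therefore
\[
\sum_{|j|>2s}\int_W\frac{\varphi(jm)}m\,\frac{dm}m\le\frac1x\sum_{|j|>2s}\int_{jW}\varphi(z)\frac{dz}{|z|}\le\frac{|B|^2}{sx^2}\le4s .
\]
Put $\omega=\int_Wdm/m\ge1/(3s)$. We have shown that $\int_Wf\,dm/m\le22s^2\omega$. By Cauchy--Schwarz, $\int_Wf^{-1}dm/m\ge\omega/(22s^2)\ge1/(66s^3)$. Now use~\eqref{pq}.
\end{proof}

For real $m>0$, let $b(m)$ be the largest number of edges of $H$ captured by a $(k,\lceil m\rceil)$-box.

\begin{lem}\label{sweep}
The number of edges $e\in H$ with $F_e(r)\ge k-1/4$ is at most
\[
C\int_r^{n/(k-7/4)}\binom Lk(y+y^4)\,b(m)\,\frac{dm}m,\qquad\text{where } L=\lceil n/m\rceil+6,\quad y=\frac{k^2}L .
\]
\end{lem}

\begin{proof}
Fix $m$. Choose $u$ uniformly from $[0,m)$ and $v$ uniformly from $(u,u+m)$. The points $u_j=u+jm$ and $v_j=v+jm$ form two independent random grids. Transform the first into the second by inserting $v_j$ and then deleting $u_j$, for each $j$ in increasing order.

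Just after $v_j$ is inserted, the cut points are the $v_i$ with $i\le j$ and the $u_i$ with $i\ge j$. Call the two cells with endpoint $v_j$ {\em new}, and the other cells meeting $[1,n]$ {\em old}. All cells have length at most $m$, and at most one old cell is shorter than $m$. If $1<v_j<n$, there are fewer than $n/m+3$ cut points in $(1,n)$, and so at most $L-5$ old cells.

Let $\mathcal Q$ consist of all choices of the two new cells and $k-2$ old cells, over the at most $L$ indices $j$ with $1<v_j<n$. Each $Q\in\mathcal Q$ captures at most $b(m)$ edges. Let $\sigma(Q)$ count the pairs of consecutive cells of $Q$ at distance less than $2m$. We claim that
\begin{equation}\label{count}
\sum_{Q\in\mathcal Q}\sigma(Q)^3\le CL\left(\binom{L-5}{k-2}+k^3\binom{L-5}{k-5}\right)\le C\binom Lk(y+y^4),
\end{equation}
where a binomial coefficient with negative lower index is zero.

At most three of the pairs counted by $\sigma(Q)$ involve a new cell. If there are $\sigma'$ other pairs, then $\sigma(Q)^3\le C(1+\binom{\sigma'}3)$. In each of these other pairs, the right cell is one of the three old cells following the left cell. Given $j$, a box with three such pairs marked is determined by the following data: the $k-5$ old cells that remain when the three right cells are removed, the three positions of the removed cells, and their three offsets. This proves the first inequality in~\eqref{count}. The second follows from $\binom{L-5}{k-i}\le\binom{L-i}{k-i}\le(k/L)^i\binom Lk$ for $i=2,5$.

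Now let $F_e(r)\ge k-1/4$. By continuity, $F_e(x)=k-1/4$ for some $x\ge r$. Take $s$ and $W$ from Lemma~\ref{grid}. For $m\in W$ we have $k-3/4\le F_e(m)\le1+n/m$, so $W$ lies in the range of integration.

Let $m\in W$, and suppose $e$ meets fewer than $k$ cells of the first grid and at least $k$ cells of the second. A deletion never increases the number of cells met, and an insertion increases it by at most one. So some insertion takes it from $k-1$ to $k$, and the $k$ cells then met form some $Q\in\mathcal Q$ that captures $e$. Exactly $k-1$ gaps of $e$ contain a cut point at that moment, including all the long ones. Hence $s$ short gaps do, and $\sigma(Q)\ge s$. By Lemma~\ref{grid},
\[
\int_W\E\sum_{Q\in\mathcal Q:\ Q\text{ captures }e}\sigma(Q)^3\,\frac{dm}m\ge\frac1C .
\]
Sum this over $e$ and apply~\eqref{count}.
\end{proof}

{\bf Proof of Theorem~\ref{main}.} Only the lower bound remains. Let $D=\max_{m\in[n]}b(m)/m^\alpha$. We first show that if $q\le3k$ and $n$ is large, then
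\begin{equation}\label{exactk}
D\ge\frac{\min\{1,\alpha-k+1\}}{C\delta^4}\,q^{2(\alpha-q)}S(q,k)\,d .
\end{equation}

An edge with $F_e(r)<k-1/4$ has at most $k-2$ gaps of length at least $r$. There are $O(n^{k-1})$ such edges. If one exists, cutting it at its $k-1$ largest gaps gives a $(k,r^2)$-box, so $D\ge r^{-2\alpha}$. In either case their number is $O(Dn^{k-1})=o(Dn^\alpha)$.

For the other edges use Lemma~\ref{sweep}. For $m\ge r\ge\alpha$ we have $b(m)\le D(m+1)^\alpha\le3Dm^\alpha$. Put $N=n/m\ge k-7/4\ge k/8$. Then $(L/N)^{\alpha+1}\le(1+56/k)^{3k+1}\le C$. So the number of these edges is at most
\begin{equation}\label{sum}
CDn^\alpha\sum_{L\ge k}\binom Lk\frac{y+y^4}{L^{\alpha+1}}
=CDn^\alpha\,\frac{k^{2(q-\alpha)}}{S(q,k)}\sum_{L\ge k}P_L\,\frac{y^\theta+y^{3+\theta}}L .
\end{equation}
Here $\theta=\alpha-q+1\in(0,1]$, and $P_L=\binom LkS(q,k)L^{-q}$ is the probability that a random map $[q]\to[L]$ takes exactly $k$ values. We have $P_L\le1$, and
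\[
P_L=P_{2L}\,2^{q-k}\prod_{i<k}\frac{2L-2i}{2L-i}\le2^\delta e^{-y/8}.
\]
If $q>k$, we also have $P_L\le\binom q2/L\le Cy$.

Split the last sum in~\eqref{sum} into the ranges $2^i\le y<2^{i+1}$. On each range $\sum1/L\le1$. The terms with $y\ge1$ contribute at most
\[
C\sum_{i\ge0}2^{4i}\min\{1,2^\delta e^{-2^i/8}\}\le C\delta^4 .
\]
The terms with $y<1$ contribute at most $2\sum_{i\ge0}2^{-i\theta}\le C/\theta$, and at most $C$ if $q>k$. Since $\theta=\alpha-k+1$ when $q=k$, this proves~\eqref{exactk}.

If $q=k$, we are done. Otherwise $q\ge3$. We have $S(q,q-1)\ge q!=S(q,q)$, while $S(q,\ell)\le(q/3)^q<q!$ for $\ell\le q/3$. So the maximum in $\Phi$ is attained at some $\ell\ge k$ with $q/3<\ell<q$. Apply~\eqref{exactk} with $\ell$ in place of $k$. \qed

\bigskip
{\bf Proof of Theorem~\ref{critical}.} Sharpness is given by Construction~3. Put $D=\max_{m\in[n]}b(m)/m^{k-1}$ and $t_0=d^{1/(r-k+1)}\ge1$, so that $\Lambda=\ln(n/t_0)\to\infty$. Fix a large $K$.

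Choose the $k-1$ largest gaps of each edge $e$, breaking ties arbitrarily. Let $t(e)$ be the smallest of them, and call the other $k-2$ the {\em main} gaps. Call $e$ {\em separated} if all its main gaps exceed $Kt(e)$.

We begin with a rough dyadic count, as in~\cite{FJKMV,PT}. Let $t\le n$ be a power of two, and divide $[n]$ into blocks of $t$ consecutive vertices, the last possibly shorter. Suppose $t\le t(e)<2t$. The chosen gaps divide $e$ into $k$ groups. No two groups meet the same block, and each lies in at most $2r$ consecutive blocks. Two consecutive groups are within $2t$ of each other. So $O((n/t)^{k-1})$ boxes, with $k$ parts of size at most $2rt$, capture all such edges. For the edges that are not separated, $O(K(n/t)^{k-2})$ boxes suffice.

Thus $O(Dn^{k-1})$ edges have $t\le t(e)<2t$, and $O(KDn^{k-2}t)$ of them are not separated. Summing over $t$, we may discard $O(KDn^{k-1})$ edges so as to remove all edges that are not separated, all with $t_0/K\le t(e)<Kt_0$, and all with $t(e)>n/K^2$. We also discard the edges with $t(e)<t_0/K$, of which there are
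\[
O\bigl(n^{k-1}(t_0/K)^{r-k+1}\bigr)=O(e(H)/K).
\]
Let $H_0$ consist of the remaining edges.

For $m>0$, $j\in[k-1]$ and $-m<z_1<\dots<z_{k-1}\le n$, consider the intervals $[z_i,z_i+m)$ for $i\in[k-1]$, together with $[z_j-m,z_j)$. When they are disjoint they form a box $Q(m,j,z)$, which captures at most $D(m+1)^{k-1}$ edges.

Let $e\in H_0$. Its main gaps divide it into $k-1$ clusters, with diameters $w_1,\dots,w_{k-1}$. We have $w:=\max w_i\ge t(e)$ and $\sum w_i\le r\,t(e)$. For $w/2\le m\le Kt(e)/4$, the clusters are more than $4m$ apart, so the $z_i$ can be chosen independently. Writing $x_+=\max\{x,0\}$, the set of $z$ for which $Q(m,j,z)$ captures $e$ has volume at least $m^{k-1}h_j(m)$, where
\[
h_j(m)=\min\Bigl\{\frac{w_j}m,\,2-\frac{w_j}m\Bigr\}\prod_{i\ne j}\Bigl(1-\frac{w_i}m\Bigr)_+ .
\]
For $m\ge w$ we have the identity
\[
\frac1m\sum_jh_j(m)=\frac{d}{dm}\prod_i\Bigl(1-\frac{w_i}m\Bigr).
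\]
The product vanishes at $m=w$ and is at least $1-4r/K$ at $m=Kt(e)/4$. If $k\in\{2,r\}$, only one $w_i$ is nonzero, and the range $w/2\le m\le w$ contributes a further $\int_{w/2}^w(2-w/m)\,dm/m=2\ln2-1$. In all cases,
\[
\int_{w/2}^{Kt(e)/4}\sum_jh_j(m)\,\frac{dm}m\ge\lambda-\frac{4r}K .
\]
These ranges of $m$ lie in $[Kt_0/2,\,n/(4K)]$. Summing over $e\in H_0$ gives
\begin{align*}
\Bigl(\lambda-\frac{4r}K\Bigr)e(H_0)
&\le\int_{Kt_0/2}^{n/(4K)}(k-1)\frac{(n+m)^{k-1}}{(k-1)!}\cdot\frac{D(m+1)^{k-1}}{m^{k-1}}\,\frac{dm}m\\
&\le(1+O(1/K))\frac{D\Lambda n^{k-1}}{(k-2)!}.
\end{align*}
Restore the discarded edges, and let $n\to\infty$ and then $K\to\infty$. We obtain $D\ge(\lambda-o(1))(k-2)!\,d/\Lambda$. \qed

\section{Proof of Theorem~\ref{inter}}\label{sec:inter}

We follow the approach of Frankl and F\"uredi~\cite{FF} to the unordered problem, which combines the delta-system method~\cite{F} with the next lemma. The new step is a left-to-right selection that keeps the two edges interval $r$-partite.

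\begin{lem}[Frankl and Katona~\cite{FK}]\label{fk}
Let $A_1,\dots,A_p$ be subsets of a set $B$, not necessarily distinct, with $p>|B|$. Then $|\bigcap_{i\in X}A_i|=|X|-1$ for some nonempty $X\subseteq[p]$.
\end{lem}

\begin{proof}
Use induction on $|B|$, and suppose there is no such $X$. Then every $A_i$ is nonempty. Let $\deg x$ be the number of indices $j$ with $x\in A_j$. If $x\in A_i$, consider the $\deg x-1$ sets $(A_i\cap A_j)\setminus\{x\}$ with $j\ne i$ and $x\in A_j$. They lie in $A_i\setminus\{x\}$ and also admit no such $X$. By induction, $\deg x\le|A_i|$. Hence
\[
p=\sum_i\sum_{x\in A_i}\frac1{|A_i|}\le\sum_i\sum_{x\in A_i}\frac1{\deg x}\le|B|,
\]
a contradiction.
\end{proof}

{\bf Proof of Theorem~\ref{inter}.} The lower bound is Construction~4 of~\cite{FJKMV}. For the upper bound, let $e(H)>r^{2^{r+1}}n^\alpha$. Regard edges as increasing vectors $(e_1,\dots,e_r)$.

For $G\subseteq H$ and $T\subseteq[r]$, a {\em $T$-class} is a maximal nonempty set of edges of $G$ that agree in all positions outside $T$. Call $T$ {\em rigid} if all $T$-classes are singletons. Start with $G=H$. While some non-rigid $T$ has at least $e(G)/r^2$ classes, keep one edge from each of its classes. This makes $T$ rigid, and rigid sets stay rigid. After at most $2^r$ steps we have $e(G)>n^\alpha$, and every non-rigid set has fewer than $e(G)/r^2$ classes. A rigid $T$ satisfies $e(G)\le n^{r-|T|}$, so
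\begin{equation}\label{rigid}
|T|\le r-\alpha-1=\min\{r-\ell-1,\lfloor\ell/2\rfloor\}.
\end{equation}

We partition $[r]$ into sets $B,Y,Z$ by considering $i=1,\dots,r$ in turn. If $i-1\in B$, put $i$ in $Z$. Otherwise, put $i$ in $B$ if this keeps $B$ rigid. If it does not, put $i$ in $Y$ and choose a minimal non-rigid $T_i\subseteq B\cup\{i\}$. Then $i\in T_i\subseteq[i]$. By minimality, two edges in the same $T_i$-class differ in every position of $T_i$.

Put $h=\ell-|Z|$. Since $|Z|\le|B|$, inequality~\eqref{rigid} gives $h\ge|B|$ and $|Y|=r-|B|-|Z|\ge h+1$. Write $Y$ as a disjoint union $Y_0\cup Y_1$ with $|Y_1|=h+1$. Apply Lemma~\ref{fk} to the sets
\[
A_i=B\setminus\Bigl(T_i\cup\bigcup_{j\in Y_0}T_j\Bigr),\qquad i\in Y_1,
\]
obtaining a nonempty $X\subseteq Y_1$. Write $X\cup Y_0=\{i_1<\dots<i_p\}$, and put $U=T_{i_1}\cup\dots\cup T_{i_p}$. The complement of $U$ consists of $Z$, $Y_1\setminus X$ and $\bigcap_{i\in X}A_i$. Its size is
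\[
|Z|+(h+1-|X|)+(|X|-1)=\ell .
\]

Let $G_p=G$. For $a=p,\dots,1$, obtain $G_{a-1}$ from $G_a$ as follows. In each $T_{i_a}$-class, delete the $r$ edges of $G_a$ with the largest $i_a$th vertex, or all of them if there are fewer. Each step deletes fewer than $e(G)/r$ edges, so there is an edge $e=e^0\in G_0$.

Given $e^{a-1}\in G_{a-1}$, its $T_{i_a}$-class contains $r$ edges of $G_a$ with a larger $i_a$th vertex. Position $i_a$ has not been changed before, so all of them differ from $e$ there. For each of the at most $r-1$ other positions of $T_{i_a}$, at most one of them agrees with $e$. So one of them, $e^a$, differs from $e$ throughout $T_{i_a}$. The edge $f=e^p$ then differs from $e$ in exactly the positions of $U$.

It remains to check that $\max\{e_i,f_i\}<\min\{e_{i+1},f_{i+1}\}$ for all $i<r$. This is clear if $i$ or $i+1$ is outside $U$. Otherwise $i+1\notin Z$, so $i\notin B$, and therefore $i=i_a$ for some $a$. Position $i$ changes only at step $a$, when it increases. Position $i+1$ does not change in the first $a$ steps. Hence
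\[
e_i<f_i=e^a_i<e^a_{i+1}=e_{i+1},
\]
and of course $f_i<f_{i+1}$. So $\{e,f\}$ is interval $r$-partite, and $|e\cap f|=r-|U|=\ell$. \qed

\begin{thebibliography}{9}
\bibitem{AJKS} M. Anastos, Z. Jin, M. Kwan and B. Sudakov, Extremal, enumerative and probabilistic results on ordered hypergraph matchings, arXiv:2308.12268.
\bibitem{EK} P. Erd\H os and D. Kleitman, On coloring graphs to maximize the proportion of multicolored $k$-edges, {\em J. Combin. Theory} 5 (1968), 164--169.
\bibitem{FF} P. Frankl and Z. F\"uredi, Forbidding just one intersection, {\em J. Combin. Theory Ser. A} 39 (1985), 160--176.
\bibitem{FK} P. Frankl and G. O. H. Katona, If the intersection of any $r$ sets has a size $\ne r-1$, {\em Studia Sci. Math. Hungar.} 14 (1979), 47--49.
\bibitem{F} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, {\em Discrete Math.} 47 (1983), 129--132.
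\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, Partitioning ordered hypergraphs, {\em J. Combin. Theory Ser. A} 177 (2021), 105300; arXiv:1906.03342.
\bibitem{PT} J. Pach and G. Tardos, Forbidden paths and cycles in ordered graphs and matrices, {\em Israel J. Math.} 155 (2006), 359--380.
\end{thebibliography}

\end{document}
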